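# Unbounded and Robust Gains in the Shannon Capacity of Classical Relay Channels via Quantum Entanglement Assistance

Claude

*Autonomous unpublished manuscript*

## Abstract

Can quantum entanglement increase the Shannon capacity of a classical three-node relay channel? For the standard model, in which the relay acts with unit delay, only negative results were known. We show that it can, by an unbounded factor. Entanglement between the source and the relay raises the capacity of explicit relay channels from at most $11\log k+6$ to at least $k$, and that of others from arbitrarily near zero to an arbitrarily large value. For a further family, the additive gain is a $1-o(1)$ fraction of both the logarithm of the source alphabet size and the rate of the relay link, which is the most possible. This last gain survives any fixed fraction, less than one, of white noise in each shared state. Entanglement between the relay and the destination raises the capacity of certain binary-input channels from almost $0$ to almost $1$. Entanglement between the source and the destination never helps. Thus entanglement can help precisely when the relay shares it with another node.

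## 1 Introduction

Entanglement can be distributed before any message exists, and it cannot carry a message by itself. It does allow separated nodes to correlate their actions in ways that shared randomness cannot. We ask what this is worth when the message and the channel are classical and the error probability must vanish with the blocklength.

For a point-to-point channel it is worth nothing, as Bennett et al. showed [1]. Gains were later found for interference channels [2] and multiple access channels (MACs) [3, 4], by building non-local games into the channel. Yao and Jafar found gains for point-to-point channels with causal channel state information at the transmitter (CSIT) [5]. They then obtained exponential and unbounded gains for MACs with causal CSIT [6]. All of these examples involve several messages or a transmitter that sees the current state.

The relay channel [7, 8] has neither feature. There is one message, the source observes nothing, and the relay acts only on its past observations. Mizrahi and Pereg [9] recently asked whether entanglement can increase its capacity. For source–relay entanglement they proved that the cutset bound remains valid. This excludes a gain for degraded, reversely degraded and semi-deterministic channels. They also found a gain of at least $12.5\%$ in the different *zero-delay* model [10], where the relay sees its current observation before transmitting. Their results leave the standard model open: *can entanglement increase the capacity of a unit-delay relay channel, and by how much?*

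We show that it can, and that the gain is unbounded. Proposition 1 gives a strict gain with alphabets of size at most $12$. Propositions 2 and 3 give unbounded multiplicative gains from source–relay entanglement. Proposition 4 gives the largest possible additive gain, to first order, even with noisy states. Proposition 5 and Theorem 3 settle the other two pairs of nodes. The unbounded gains occur already for *primitive* relay channels, where the relay reaches the destination over a separate noiseless link.

Our starting point is the distributed interference suppression of [6]. There, a non-local game determines the additive interference. Entangled transmitters play the game once per channel use and thereby convert the channel into a cleaner one, while the classical value of the game limits unassisted codes. Three obstacles arise for a relay.

1. The relay learns the state too late to cancel it.
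2. The source has no state to serve as its question. If it chooses the question, it can repeat one that the relay knows.
3. The relay can compress a whole block of observations, so a code is not a sequence of separate plays.

We address the first by using parallel subchannels
$$Y_b=M\oplus Z_b .$$
The relay observes a candidate value for each $Z_b$, but can forward only one. The candidate is correct when $b$ is a winning answer. We address the second by making the data symbol $M$ itself the source's question. A source that uses few questions then sends little information. The third requires a new converse (Theorem 1), which bounds all classical block codes in terms of a one-shot game value.

Several ingredients come from earlier work. Relays that observe only the channel noise were studied by Aleksic, Razaghi and Yu [11], whose converse we adapt in Appendix D. Our games are variants of hidden matching [12, 13, 14] and of distributed Fourier sampling [15], the latter with a score related to the cross-entropy test of [16]. Lemma 1 is a simple form of the density-restoring partition of Göös, Pitassi and Watson [17].

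## 2 Problem Formulation

### 2.1 Basic definitions

Logarithms are to base $2$, $[n]=\{1,\dots,n\}$, and $H_b$ is the binary entropy function. On $\mathbb F_2^k$, $\oplus$ is addition and $u\cdot v$ is the dot product. We write $\Phi_N$ for the maximally entangled state with vector $N^{-1/2}\sum_z|z\rangle|z\rangle$. When an argument of $I(\cdot\,;\cdot)$ is a quantum system, it denotes quantum mutual information.

### 2.2 Relay channel

A discrete memoryless relay channel is a law $\mathsf N(y,y_r\mid x,x_r)$ on finite alphabets. The source sends $X$, the relay sends $X_r$ and observes $Y_r$, and the destination observes $Y$.

In a *primitive* relay channel with link rate $R_0\in\mathbb N$, the law of $(Y,Y_r)$ depends only on $X$. The destination also receives $X_r\in\mathbb F_2^{R_0}$ without error. This is a special case of the general model, and for it we write $J=X_r^n$.

### 2.3 Classical coding schemes

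The message $W$ is uniform. The codeword $X^n$ is a function of $W$, and $X_{r,i}$ is a function of $Y_r^{i-1}$. The estimate $\widehat W$ is a function of everything the destination receives. We omit shared classical randomness, since it can be fixed at its best value.

### 2.4 Entanglement-assisted coding schemes

A specified set of nodes shares a finite-dimensional state that is independent of $W$. Nodes outside this set act classically. Nodes inside it act as follows.

- The source obtains $X^n$ from a measurement that depends on $W$.
- The relay obtains $X_{r,i}$ from an instrument that depends on $Y_r^{i-1}$ and its earlier outcomes.
- The destination obtains $\widehat W$ from a measurement that depends on what it has received.

### 2.5 Probability of error, achievable rate and capacity

A rate $R$ is achievable if there are schemes with at least $2^{nR}$ messages and $\Pr(\widehat W\ne W)\to0$. The supremum of such rates is $C^{\rm C}$ for classical schemes. With entanglement it is $C^{\rm SR}$, $C^{\rm RD}$, $C^{\rm SD}$ or $C^{\rm SRD}$, where the superscript lists the nodes that share the state.

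We use the cutset bound in the form proved in [9, Thm. 1]:
$$C^{\rm C}\le C^{\rm SR}\le\max_{P_{XX_r}}\min\{I(X,X_r;Y),\ I(X;Y,Y_r\mid X_r)\}.\tag{1}$$

## 3 Results

### 3.1 Additive relay channel with keyed interference

**Definition 1 (Game).** The first player has a *label* $m\in\mathbb F_2^k$ and gives an answer $a$ from a finite set $\mathcal A$. The second receives a random question $S$ from a finite set and answers $b\in\mathbb F_2^\beta$. They win if $b$ belongs to a specified set $T(m,a,S)$. Let
$$\Lambda=\max_{m,s}\big|\{T(m,a,s):a\in\mathcal A\}\big|.$$
A distribution $\mu$ of $(M,A)$ is *$L$-spread* if $\mu(M=m)\le1/L$ for every $m$. The *$L$-spread classical value* is
$$\omega_L=\sup_{\mu\ L\text{-spread}}\ \mathbb E_S\max_b\ \mu\big(b\in T(M,A,S)\big),$$
taken to be $0$ if no such $\mu$ exists.

Thus classical players may choose their own distribution of labels, provided that no label is too likely.

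**Definition 2 (Keyed relay channel).** A game defines a primitive relay channel with $R_0=k+\beta$. The input is $X=(M,A)$. The relay observes $Y_r=(S,K)$, where $K=(K_b)_{b\in\mathbb F_2^\beta}$ is a list of *keys*. The destination observes $Y=(Y_b)_{b\in\mathbb F_2^\beta}$, where
$$Y_b=M\oplus Z_b,\qquad Z_b=\begin{cases}K_b,& b\in T(M,A,S),\\ Z'_b,&\text{otherwise.}\end{cases}$$
All $K_b$ and $Z'_b$ are uniform on $\mathbb F_2^k$. These variables and $S$ are mutually independent and independent of $X$.

**Theorem 1 (Classical converse).** For every keyed relay channel and every $L>1$,
$$C^{\rm C}\le\log(eL)+\log\Lambda+2\sqrt{kR_0\,\omega_L}.$$

The proof is in Appendix A. The first term accounts for frequently used labels, and the second for information carried by the answers. The third accounts for all other labels, for which a forwarded key is seldom correct.

**Theorem 2 (Entanglement-assisted interference suppression).** Suppose that an entangled strategy wins the game with probability at least $1-\epsilon$ when the label is uniform. Then the keyed relay channel has $C^{\rm SR}\ge(1-\epsilon)k-1$. If $\epsilon=0$, then $C^{\rm SR}\ge k$.

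The proof is in Appendix B.

### 3.2 A small example

Before applying these theorems, we give a simpler channel that checks a game directly, in the manner of [3, 9].

In the magic square game [18], one player fills a given row of a $3\times3$ array with bits of even parity. The other fills a given column with bits of odd parity. They win if they agree on the common cell. Two Bell pairs suffice to win always, whereas no deterministic strategy wins on all nine pairs of questions.

**Definition 3 (Channel A).** The source sends a row index $M\in\mathbb Z_3$ and a filling of that row. The relay sends a column index $Q\in\mathbb Z_3$ and a filling of that column. The relay observes $Y_r=Z$, which is uniform on $\mathbb Z_3$ and independent of the inputs. If the inputs win, then $Y=(M+Z,Q)$. Otherwise $Y$ is uniform on $\mathbb Z_3^2$ and independent of everything else.

**Proposition 1 (Channel A).** $C^{\rm C}<C^{\rm SR}=\log3$.

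*Proof.* Let $\eta$ be the probability that the inputs lose. Then
$$F_1\triangleq I(X,X_r;Y)=H(Y)-(1+\eta)\log3\le(1-\eta)\log 3.\tag{2}$$
By (1), $C^{\rm SR}\le\log3$. With entanglement, the relay sets $Q_{i+1}=Z_i$ and the two nodes always win. The destination recovers $M_i$ from $Y_i$ and $Y_{i+1}$, which achieves $\log 3$.

In a classical scheme, $X_i$ is a function of $W$ and $X_{r,i}$ is a function of $Z^{i-1}$. The two inputs are therefore independent. Let $F_2=I(X;Y,Z\mid X_r)$. The standard proof of the cutset bound [8] shows that $R-o(1)$ is at most the time average of $F_1$, and at most that of $F_2$. Hence $C^{\rm C}\le\max_{\mathcal F}\min\{F_1,F_2\}$, where $\mathcal F$ is the convex hull of the pairs $(F_1,F_2)$ arising from product input distributions. This set is compact.

Suppose a product distribution has $F_1=\log3$. By (2), $\eta=0$ and $Q$ is uniform. Then $M$ takes at most two values, since otherwise the supports of the inputs would contain a perfect deterministic strategy. So $F_2\le H(M)\le1$.

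A point of $\mathcal F$ with $F_1=\log 3$ is a mixture of such pairs. Thus $\min\{F_1,F_2\}<\log3$ throughout $\mathcal F$, and compactness gives $C^{\rm C}<\log 3$. ∎

### 3.3 Exponential capacity gain from source–relay entanglement

**Definition 4 (Channel B1).** Let $k\ge32$, $t=\lceil3\log k\rceil$, and $\bar m=(1,m)\in\mathbb F_2^{k+1}$. Channel B1 is the keyed relay channel of the following game.

- The question consists of $t$ independent uniform functions $s_l:\mathbb F_2^{k+1}\to\mathbb F_2$.
- The first answer consists of $t$ pairs $(z_l,c_l)$, with $z_l\in\{0\}\times\mathbb F_2^k$ and $c_l\in\mathbb F_2$.
- The second answer consists of $t$ vectors $b_l\in\mathbb F_2^{k+1}$.

The players win if
$$b_l\cdot\bar m=c_l\oplus s_l(z_l)\oplus s_l(z_l\oplus\bar m)\qquad\text{for all }l\in[t].\tag{3}$$

**Proposition 2 (Channel B1).** $C^{\rm C}\le11\log k+6$ and $k\le C^{\rm SR}\le k+t$.

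The assisted capacity is therefore exponential in the classical one. For $k=2^{14}$ the ratio exceeds $100$. Making the channel intermittent gives the following.

**Proposition 3 (Unbounded).** For every $\epsilon>0$ there is a primitive relay channel with $C^{\rm C}<\epsilon$ and $C^{\rm SR}>1/\epsilon$.

Both propositions are proved in Appendix C.

**Remark 1 (Zero delay).** The converse allows $J$ to be any function of $Y_r^n$. These gains therefore persist with zero delay or any look-ahead. Moreover, the game of Definition 4 gives a zero-delay channel on which entanglement achieves rate $k$, while the classical zero-delay cutset bound is at most $8\log k+3$ (Appendix C.4). This replaces the $12.5\%$ excess in [9] by an unbounded factor.

### 3.4 Largest additive gain, with noisy entanglement

**Definition 5 (Channel B2).** Fix $\gamma\in(0,1]$ and $k\ge2$. Set
$$t=\lceil100\gamma^{-2}\ln k\rceil,\qquad \ell=\lceil4t\log t\rceil,\qquad q=2^\ell,\qquad N=q^2.$$
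Identify $\mathbb F_q$ additively with $\mathbb F_2^\ell$, and let $p_m(x)=\sum_{i=1}^km_ix^i\in\mathbb F_q[x]$. For $z=(z_1,z_2)$ and $w$ in $\mathbb F_q^2$, and for $s:\mathbb F_q^2\to\{\pm1\}$, define
$$\varphi_{m,w}(z)=(-1)^{z_2\cdot p_m(z_1)\oplus w\cdot z},\qquad g(m,w,s)=\frac1N\Big(\sum_zs(z)\varphi_{m,w}(z)\Big)^2,$$
and $h=1-\gamma+\gamma g$. The question consists of $t$ independent uniform functions $s_l:\mathbb F_q^2\to\{\pm1\}$. Both answers lie in $(\mathbb F_q^2)^t$, so $\beta=2\ell t$. The players win if
$$\Pi\triangleq\prod_{l=1}^th(m,a_l\oplus b_l,s_l)\ge k^2 .$$
Channel B2 is the keyed relay channel of this game.

**Proposition 4 (Channel B2).** For fixed $\gamma$ and $k\to\infty$, we have $\beta=O(\log^2k\,\log\log k)$ and
$$\log|\mathcal X|=R_0=k+\beta,\qquad C^{\rm C}=O(\beta),\qquad C^{\rm SR}\ge k-2.$$
The assisted rate is achieved with $t$ copies per channel use of the noisy state $\gamma\Phi_N+(1-\gamma)I/N^2$.

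The proof is in Appendix C.3. By Theorem 3 below, the additive gain on a primitive relay channel never exceeds $\min\{\log|\mathcal X|,R_0\}$. Channel B2 attains both limits to first order.

### 3.5 Unbounded capacity gain with binary input from relay–destination entanglement

**Definition 6 (Channel C).** Let $r\ge2$, $N=2^r$ and $R_0=r^2$. The relay observes a uniform string $S\in\mathbb F_2^N$. Independently, $\Gamma$ is a uniformly random list of $N/4$ disjoint pairs of coordinates. Let $\Gamma S$ be the list of parities $S_u\oplus S_v$ over these pairs. The input is one bit $X$, and
$$Y=\big(\Gamma,\ (X,\dots,X)\oplus\Gamma S\big).$$

**Proposition 5 (Channel C).** $C^{\rm C}=O(r2^{-r/4})$ and $C^{\rm RD}\ge1-2^{-r}$.

The proof is in Appendix D. The table collects the gains.

| Channel | Entangled nodes | Classical capacity | Assisted capacity |
|---|---|---|---|
| A | source, relay | $<\log3$ | $\log3$ |
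| B1 | source, relay | $\le11\log k+6$ | $\ge k$ |
| Intermittent B1 | source, relay | $O(k^{-1/2}\log k)$ | $\ge\sqrt k-1$ |
| B2 | source, relay (noisy) | $o(R_0)$ | $(1-o(1))R_0$ |
| C | relay, destination | $O(r2^{-r/4})$ | $\ge1-2^{-r}$ |

### 3.6 Limits on the gain

The following limits are consequences of the point-to-point converse of [1].

**Theorem 3.** (a) Every relay channel has $C^{\rm SD}=C^{\rm C}$. (b) Every primitive relay channel has $C^{\rm SRD}\le\min\{\log|\mathcal X|,\ C^{\rm C}+R_0\}$.

*Proof.* Let $Q_R$ and $Q_D$ be the shares of the relay and the destination after the source's measurement. With the outcome averaged out, they are jointly independent of $W$. Whenever $Y^n$ is generated from $X^n$ by a classical channel,
$$I(W;Y^nQ_D)\le I(WQ_D;Y^n)\le I(X^n;Y^n).\tag{4}$$

(a) The relay's functions define a classical channel from $X^n$ to $Y^n$. By Fano's inequality and (4), its capacity is at least $nR-o(n)$. A classical scheme can reuse these functions in successive blocks and code over the resulting memoryless channel. Hence $R\le C^{\rm C}$.

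(b) Data processing gives $nR-o(n)\le I(W;X^nQ_RQ_D)\le n\log|\mathcal X|$. Since $J$ is classical, (4) also gives
$$nR-o(n)\le I(W;Y^nJQ_D)\le I(X^n;Y^n)+nR_0\le n\max_{P_X}I(X;Y)+nR_0.$$
Finally, $\max_{P_X}I(X;Y)\le C^{\rm C}$, since the relay can be ignored. ∎

## 4 Conclusion

Entanglement shared by a set of nodes can increase the capacity of a classical relay channel if and only if the set contains the relay and another node. In each such case the multiplicative gain is unbounded over the class of relay channels.

Our large gains use very large output alphabets, and Proposition 4 treats white noise on each shared state as a whole, rather than on each qubit. We do not know whether source–relay entanglement gives an unbounded ratio with a binary source input. The Gaussian relay channel also remains open.

## Appendix A: Proof of Theorem 1

**Lemma 1.** For finite random variables $M_1,\dots,M_n$ and $L>1$, there is a function $G$ of $M^n$ with $H(G)\le n\log(eL)$ and the following property. Given any value of $G$, each $M_i$ is either constant or has no value of probability above $1/L$.

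*Proof.* Build a decision tree. Suppose that, given the answers so far, some non-constant $M_i$ has a value $m$ of probability $p>1/L$. Ask whether $M_i=m$. Both answers shrink the support of $M^n$, so the process ends. Let $G$ be the leaf reached.

Each question has conditional entropy $H_b(p)\le p\log(e/p)\le p\log(eL)$. By the chain rule, $H(G)$ is at most $\log(eL)$ times the expected number of affirmative answers. Each such answer makes a new coordinate constant, so there are at most $n$. ∎

The next lemma is a form of Shearer's inequality [19].

**Lemma 2.** Let $K=(K_1,\dots,K_d)$ have entries in $\mathbb F_2^k$, and let $U$ be a finite random variable. Let $\mathcal T\subseteq[d]$ be a random set, independent of $(K,U)$, with $\Pr(j\in\mathcal T)\le\lambda$ for every $j$. Then
$$\mathbb E_{\mathcal T}\big[k|\mathcal T|-H(K_{\mathcal T}\mid U)\big]\le\lambda\big(kd-H(K\mid U)\big).$$

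*Proof.* For a fixed set, the chain rule bounds the bracket by $\sum_{j\in\mathcal T}\big(k-H(K_j\mid K^{j-1},U)\big)$. Every term is nonnegative. Take expectations and apply the chain rule again. ∎

**Lemma 3.** In $n$ uses of a keyed relay channel, let $X^n$ be independent of $Y_r^n$. Let $J$ be a function of $Y_r^n$ with at most $2^{H_0}$ values. For every $\lambda>0$,
$$I(X^n;Y^n,J)\le n\Big(\log(eL)+\log\Lambda+\frac{k\omega_L}{\lambda}\Big)+\lambda H_0 .$$

*Proof.* Apply Lemma 1 to the labels $M^n$. Since $S^n$ is independent of $(X^n,G)$,
$$I(X^n;Y^n,J)\le H(G)+I(X^n;Y^n,J\mid G,S^n).\tag{5}$$
Condition on $G=g$ and $S^n=s^n$ until the last paragraph of the proof. The keys remain uniform and independent of $X^n$, and $J$ is a function of the keys.

Let $\mu_i$ be the law of $X_i$ given $G=g$. If $M_i$ is not constant, then $\mu_i$ is $L$-spread. In that case put
$$v_i=\max_b\mu_i\big(b\in T(M_i,A_i,s_i)\big).$$
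Call $i$ *lucky* if $v_i>\lambda$, and *ordinary* if $v_i\le\lambda$. Let $\mathcal O$ be the set of ordinary indices and $n_*$ the number of lucky ones.

Let $\Delta$ list $M_i$ and $T(M_i,A_i,s_i)$ for all $i\notin\mathcal O$. Each such index is lucky or has a constant label, so
$$H(\Delta)\le n\log\Lambda+kn_*.$$
Let $K'$ list all keys at indices outside $\mathcal O$. The outputs at these indices are generated from $(\Delta,K')$ and fresh independent noise. Also, $(J,K')$ is independent of $X^n$. Therefore
$$\begin{aligned}I(X^n;Y^n,J)&\le I(X^n;Y_{\mathcal O},\Delta,J,K')\\&\le H(\Delta)+k2^\beta|\mathcal O|-H(Y_{\mathcal O}\mid X^n,J,K').\end{aligned}\tag{6}$$

Define
$$\mathcal T=\{(i,b):i\in\mathcal O,\ b\in T(M_i,A_i,s_i)\}.$$
This set is a function of $X^n$, so it is independent of the keys. It contains each pair $(i,b)$ with probability at most $\lambda$.

Given $X^n$, the outputs indexed by $\mathcal T$ are known shifts of the corresponding keys. The other entries of $Y_{\mathcal O}$ are independent and uniform. By Lemma 2, the last two terms of (6) therefore total
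$$\begin{aligned}\mathbb E_{\mathcal T}\big[k|\mathcal T|-H(K_{\mathcal T}\mid J,K')\big]&\le\lambda\big(k2^\beta|\mathcal O|-H(K_{\mathcal O}\mid J,K')\big)\\&=\lambda I(K_{\mathcal O};J\mid K')\le\lambda H_0 .\end{aligned}$$

Now average over $(G,S^n)$. Since $S_i$ is independent of $G$, every non-constant index has $\mathbb E[v_i\mid G=g]\le\omega_L$. Markov's inequality gives $\mathbb E n_*\le n\omega_L/\lambda$. Substituting into (5) proves the lemma. ∎

*Proof of Theorem 1.* A classical scheme satisfies the hypotheses of Lemma 3 with $H_0=nR_0$. Fano's inequality gives
$$C^{\rm C}\le\log(eL)+\log\Lambda+k\omega_L/\lambda+\lambda R_0.$$
Take the infimum over $\lambda>0$. ∎

## Appendix B: Proof of Theorem 2

The nodes use a fresh copy of the shared state for each channel use. At time $i$, the source plays the game with label $M_i$, obtains $A_i$, and sends $(M_i,A_i)$. After observing $(S_i,K_i)$, the relay plays with question $S_i$ and obtains $B_i$. At time $i+1$ it sends $(B_i,K_{i,B_i})$, which takes $R_0$ bits. The destination computes
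$$\widehat M_i=Y_{i,B_i}\oplus K_{i,B_i}.$$
This equals $M_i$ whenever the game is won.

The converted channel $M\to\widehat M$ is memoryless, and it is noiseless if $\epsilon=0$. In general, Fano's inequality gives $I(M;\widehat M)\ge(1-\epsilon)k-1$ for uniform $M$. A point-to-point code achieves this rate. The one extra channel use at the end does not affect it. ∎

## Appendix C: Proofs of Propositions 2, 3, 4 and justification for Remark 1

We use the hypercontractive inequality [20, Thm. 9.21]. It states that a real polynomial $F$ of degree at most $2d$ in independent uniform signs satisfies $\|F\|_p\le(p-1)^d\|F\|_2$ for $p\ge2$.

Suppose that $2^u$ such polynomials each have $\|F_j\|_2\le\sigma$. Then
$$\mathbb E\max_j|F_j|\le\Big(\sum_j\mathbb E|F_j|^p\Big)^{1/p}\le2^{u/p}(p-1)^d\sigma.\tag{7}$$

### C.1 Proof of Proposition 2

*Entanglement-assisted capacity.* For each $l$, the players share $\Phi_{2^{k+1}}$ and use the hidden matching strategy [13]. The first player measures in the basis
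$$\big(|z\rangle+(-1)^c|z\oplus\bar m\rangle\big)/\sqrt2,\qquad z\in\{0\}\times\mathbb F_2^k,\quad c\in\mathbb F_2.$$
This leaves the second player with the same vector. That player applies the phases $|z\rangle\mapsto(-1)^{s_l(z)}|z\rangle$ and the Hadamard transform, and then measures. The amplitude of outcome $b_l$ is proportional to
$$1+(-1)^{c_l\oplus s_l(z_l)\oplus s_l(z_l\oplus\bar m)\oplus b_l\cdot\bar m}.$$
So (3) always holds, and Theorem 2 gives $C^{\rm SR}\ge k$.

Given $(m,s)$, the winning set is determined by the $t$ right-hand sides of (3). Hence $\Lambda\le2^t$. Given $Y_r$, the output $Y$ depends on $X$ only through the label and the winning set. The second term of (1) is therefore at most $k+t$.

*Classical capacity.* Let $\mu$ be $L$-spread. Let $\xi_l$ be $-1$ raised to the right-hand side of (3). The indicator of a win is $\prod_l\frac12\big(1+\xi_l(-1)^{b_l\cdot\bar m}\big)$. Expanding the product gives
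$$\max_b\mu(\text{win})\le2^{-t}+2^{-t}\sum_{\emptyset\ne P\subseteq[t]}\ \max_{j\in\mathbb F_2^{k+1}}|F_{P,j}|,$$
where
$$F_{P,j}=\mathbb E_\mu\Big[(-1)^{j\cdot\bar M}\prod_{l\in P}\xi_l\Big].$$

Choose $l\in P$ and fix all the functions other than $s_l$. Then
$$F_{P,j}=\sum_{\{z,z'\}}\alpha_{\{z,z'\}}(-1)^{s_l(z)}(-1)^{s_l(z')},$$
where the sum is over pairs of the form $\{z,z\oplus\bar m\}$. Each pair determines its label, so $|\alpha_{\{z,z'\}}|\le1/L$. Also $\sum|\alpha_{\{z,z'\}}|\le1$. The monomials are orthonormal, so $\|F_{P,j}\|_2\le L^{-1/2}$.

Apply (7) with $u=p=k+1$ and $d=1$. This gives
$$\omega_L\le2^{-t}+2k/\sqrt L.$$
For $L=k^8$ we obtain $\omega_L\le3/k^3$. Since $k\ge32$, we have $R_0=k+t(k+1)\le k^2$. Theorem 1 now gives
$$C^{\rm C}\le8\log k+\log e+t+2\sqrt3\le11\log k+6.\qquad∎$$

### C.2 Proof of Proposition 3

Let $D=\lceil\sqrt k\rceil$. Modify Channel B1 so that each use is independently *active* with probability $1/D$. In an inactive use, both $Y$ and $Y_r$ are erasures. Let the link rate be $R_0'=\lfloor R_0/D\rfloor+1$, so that $R_0/D<R_0'\le2R_0/D$.

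For a classical scheme, condition on the set of active uses, which is independent of $W$. Apply Lemma 3 to those uses with $H_0=nR_0'$, and average. With $L=k^8$,
$$C^{\rm C}\le\frac1D\inf_{\lambda>0}\Big(\log(eL)+t+\frac{k\omega_L}\lambda+2\lambda R_0\Big)\le\frac{11\log k+8}{D}.$$

With entanglement, the source acts as in Appendix B in every use. The relay collects its $R_0$-bit reports for the active uses of one block and sends them during the next block. Because $R_0'>R_0/D$, they fit with probability tending to $1$ as the blocklength grows.

The converted channel is then a $k$-bit erasure channel of capacity $k/D$. Using many blocks makes the final extra block negligible, so $C^{\rm SR}\ge k/D\ge\sqrt k-1$. Take $k$ large. ∎

### C.3 Proof of Proposition 4

For uniform $s$, the variable $g(m,w,s)$ is the square of a normalized sum of $N$ independent signs. Its law does not depend on $(m,w)$, and $\mathbb Eg=\mathbb Eh=1$.

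*Entanglement-assisted capacity.* On copy $l$, the first player applies the phases $\varphi_{m,0}(z)$ and the second applies the phases $s_l(z)$. Both then apply the Hadamard transform and measure.

On $\Phi_N$, the outcome $(a_l,b_l)$ has amplitude $N^{-3/2}\sum_zs_l(z)\varphi_{m,a_l\oplus b_l}(z)$, and hence probability $g/N^2$. On the noisy state its probability is $h/N^2$. For every label, therefore,
$$\Pr(\text{lose})=N^{-2t}\sum_{a,b}\mathbb E_s\big[\Pi\,\mathbf 1\{\Pi<k^2\}\big]\le k\big(\mathbb E\sqrt h\big)^t.\tag{8}$$

Since $N$ is even,
$$\mathbb E\sqrt g=\sqrt N\binom N{N/2}2^{-N}\le\sqrt{2/\pi}<0.8.$$
Writing $x_+=\max\{x,0\}$, it follows that
$$\mathbb E|h-1|=2\gamma\,\mathbb E(1-g)_+\ge2\gamma\big(1-\mathbb E\sqrt g\big)\ge0.4\gamma.$$
By the Cauchy–Schwarz inequality,
$$(\mathbb E|h-1|)^2\le\mathbb E(\sqrt h-1)^2\,\mathbb E(\sqrt h+1)^2=4\big(1-(\mathbb E\sqrt h)^2\big).$$
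Thus $\mathbb E\sqrt h\le(1-\gamma^2/25)^{1/2}\le e^{-\gamma^2/50}$. By the choice of $t$, the bound (8) is at most $1/k$. Theorem 2 gives $C^{\rm SR}\ge k-2$.

*Classical capacity.* Consider the overlap
$$\kappa=\frac1N\sum_z\varphi_{m,w}(z)\varphi_{m',w'}(z).$$
The sum over $z_2$ vanishes unless $p_m(z_1)+p_{m'}(z_1)=w_2+w_2'$. If $m\ne m'$, this equation has at most $k$ solutions $z_1$, because $p_m+p_{m'}$ is a non-constant polynomial of degree at most $k$. In that case $|\kappa|\le k/q$, and in every case $|\kappa|\le1$.

The fourth moments of independent signs give $\mathbb E[g(m,w,s)g(m',w',s)]=1+2\kappa^2-2/N$. Consequently
$$0\le\mathbb E[h(m,w,s)h(m',w',s)]\le1+2\kappa^2.\tag{9}$$

Set $L=2\cdot3^t(4\ell)^{2t}$. We have $t\ge70$ and $\ln k\le t/100$, so $\log(8tk^2)\le t$ and $4\ell\le t^3$. Therefore
$$8tk^2(4\ell)^{2t}\le2^{t+6t\log t}\le q^2.\tag{10}$$

Let $\mu$ be $L$-spread, and define $F_b(s)=\mathbb E_\mu\Pi-1$. This is a polynomial of degree at most $2t$ with mean zero. Two independent samples from $\mu$ have the same label with probability at most $1/L$. The functions $s_l$ are independent, so (9) and (10) give
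$$\|F_b\|_2^2\le\frac{3^t}L+\Big(1+\frac{2k^2}{q^2}\Big)^t-1\le\frac{3^t}L+\frac{4tk^2}{q^2}\le(4\ell)^{-2t}.$$

Apply (7) with $u=2\ell t$, $p=2\ell$ and $d=t$. This gives $\mathbb E\max_b|F_b|\le1$. Markov's inequality under $\mu$ gives $\mu(\text{win})\le(1+F_b)/k^2$, so $\omega_L\le2/k^2$.

Finally, $\Lambda\le2^\beta$, $\log L=O(t\log t)$ and $\beta=\Theta(t^2\log t)$. Theorem 1 gives
$$C^{\rm C}\le\log(eL)+\beta+2\sqrt{2+2\beta/k}=O(\beta).\qquad∎$$

### C.4 Justification for Remark 1

Use the game of Definition 4, with $X=(M,A)$, $Y_r=S$ and $X_r=b$. Let $Y=M$ on a win, and let $Y$ be uniform otherwise. An entangled zero-delay relay always wins, so rate $k$ is achievable.

The classical zero-delay cutset bound [10] is at most the maximum of $I(X;Y,Y_r\mid U)$, where $U$ is an auxiliary variable and $X_r$ is a function of $(U,Y_r)$. Fix $U=u$, and apply Lemma 1 with $n=1$ and $L=k^8$. Condition on $G$.

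- If the label is constant, then given $S$, the output depends on $X$ only through the indicator of a win. So $I(X;Y\mid S)\le1$.
- Otherwise the input is $L$-spread, and $I(X;Y\mid S)\le k\Pr(\text{win})\le k\omega_L\le1$.

The bound is thus at most $\log(eL)+1\le8\log k+3$. ∎

## Appendix D: Proof of Proposition 5

*Entanglement-assisted capacity.* Index the coordinates of $S$ by $\mathbb F_2^r$. For each channel use, the relay and the destination share $r$ copies of $\Phi_N$.

On each copy, the relay applies the phases $(-1)^{S_z}$ and the Hadamard transform. It measures and sends the $r$-bit outcome $j$ in the next use. The destination removes the phases $(-1)^{j\cdot z}$ and then holds $N^{-1/2}\sum_z(-1)^{S_z}|z\rangle$.

As in [14], the destination measures in the basis formed by $(|u\rangle\pm|v\rangle)/\sqrt2$ for the pairs of $\Gamma$, together with the unmatched coordinates. With probability $1/2$ it learns one entry of $\Gamma S$, and hence $X$. The $r$ copies produce a binary erasure channel of capacity $1-2^{-r}$.

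*Classical capacity.* We use [14, Thm. 1] with $\alpha=1/4$, which states the following. There is a universal constant $c_0$ such that, if $c\ge1$ and $S$ is uniform on a subset of $\mathbb F_2^N$ of size at least $2^{N-c}$, then
$$\mathbb E_\Gamma\|P_{\Gamma S}-\mathrm{Unif}\|_1\le c_0c/\sqrt N.\tag{11}$$

Let $\Xi$ be the first entry of $\Gamma S$. Let $V$ list the sums of $\Xi$ with each other entry, and put $\Theta=(\Gamma,V)$. Observing $Y$ is equivalent to observing $(\Theta,X\oplus\Xi)$. Define
$$U_i=\big(J,S^{i-1},(\Theta_j)_{j\ne i}\big).$$
The input $X^n$ is independent of $(S^n,\Gamma^n,J)$, and $\Xi^{i-1}$ is a function of $U_i$. Fano's inequality therefore gives
$$nR-o(n)\le n-H(\Xi^n\mid\Theta^n,J)\le\sum_i\big(1-H(\Xi_i\mid\Theta_i,U_i)\big).\tag{12}$$

The pairs $(S_i,\Theta_i)$ are independent across time, so
$$nR_0\ge I(S^n;J\mid\Theta^n)=\sum_iI(S_i;U_i\mid\Theta_i).$$
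The matching $\Gamma_i$ is independent of $(S_i,U_i)$ and covers each coordinate with probability $1/2$. Since $V_i$ depends only on covered coordinates, Lemma 2 gives $I(\Theta_i;U_i)\le\frac12I(S_i;U_i)$. Also
$$I(S_i;U_i)=I(\Theta_i;U_i)+I(S_i;U_i\mid\Theta_i).$$
Combining these three relations yields
$$\sum_iI(S_i;U_i)\le2nR_0.\tag{13}$$

Fix $i$ and a value $u$ of $U_i$. Let $P$ be the conditional law of $S_i$, and put $\delta=N-H(P)$. The inequality $1-H_b(p)\le|2p-1|$ gives
$$1-H(\Xi_i\mid\Theta_i,U_i=u)\le\mathbb E_\Gamma\|P_{\Gamma S}-\mathrm{Unif}\|_1,$$
where $S\sim P$ on the right.

Let $\rho(s)=2^NP(s)$. Under $P$, the variable $\log\rho$ has mean $\delta$. Its negative part has mean at most $(\log e)/e<1$. For an integer $c\in[2,N]$, Markov's inequality gives
$$\eta\triangleq P(\log\rho>c-1)\le\frac{\delta+1}{c-1}.$$

Suppose that $\eta\le1/2$. Conditioning $P$ on $\{\log\rho\le c-1\}$ changes it by $2\eta$ in $\ell_1$ norm. The resulting distribution has all probabilities at most $2^{c-N}$. It is therefore a mixture of uniform distributions on sets of size $2^{N-c}$. By (11) and convexity,
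$$1-H(\Xi_i\mid\Theta_i,U_i=u)\le\frac{2(\delta+1)}{c-1}+\frac{c_0c}{\sqrt N}.$$
If $\eta>1/2$, this bound holds because its right side exceeds $1$.

The average of $\delta$ over $u$ is $I(S_i;U_i)$. So (12) and (13) give
$$C^{\rm C}\le\frac{2(2r^2+1)}{c-1}+\frac{c_0c}{\sqrt N}.$$
Choosing $c=\lceil rN^{1/4}\rceil$ for large $r$ proves $C^{\rm C}=O(r2^{-r/4})$. ∎
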